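\documentclass[aps,pra,preprint,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand\mc[1]{\mathcal{#1}}
\newcommand\cH{\mc{H}}
\newcommand\cK{\mc{K}}
\newcommand\cO{\mc{O}}
\newcommand\cT{\mc{T}}
\newcommand\one{\mathbbm{1}}
\newcommand\trc{\mathrm{tr}}
\newcommand\pr[1]{|#1\rangle\langle #1|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{From exclusivity to quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-signalling probability assignments to the measurements on several quantum systems need not come from a quantum state. For two systems, Frembs and D\"oring recovered quantum states from two further postulates: no-disturbance for dilations, and consistency with local time orientations. We derive both from the \emph{exclusivity principle}, by which the probabilities of pairwise exclusive events sum to at most one. For any number of parties and all finite dimensions, including two, we prove that a set of assignments obeys exclusivity under independent composition if and only if all its members are quantum states for one common choice of time orientations. For a single copy with local ancillas, exclusivity is equivalent to no-disturbance for dilations, and so enforces quantum correlations among any number of parties. For $k$ copies with local ancillas, it confines negative eigenvalues to order $1/k$, and this order is optimal.
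\end{abstract}

\maketitle

\section{Introduction}

Quantum systems violate Bell inequalities without allowing signals to be sent, but no-signalling alone admits much stronger correlations \cite{PR}. This has prompted a search for further principles. One version of the problem takes quantum theory for granted inside each of $N$ laboratories, and asks which joint probabilities are possible between them. Gleason's theorem then shows that the probabilities are generated by an operator, which however need only be positive on product vectors \cite{Gleason,KRF,Wallach}. For $N=2$ the resulting Bell correlations can still be reproduced by some other quantum system \cite{Barnum,Acin}. For $N\geq3$ even this fails \cite{Acin}.

Frembs and D\"oring identified the quantum states among these operators for two systems of dimension at least three \cite{FD}, and later for two von Neumann algebras \cite{FD2}. They use two postulates. The first, \emph{no-disturbance for dilations}, asks for a Naimark dilation that is independent of the measurement context. The second asks that this dilation respect the direction of unitary time evolution. Both are phrased in terms of an auxiliary Hilbert space. A theorem of M\"uller-Hermes \cite{MH} can be read as trading the second postulate for the first one on arbitrarily many copies, again for two parties. Other routes presuppose maximally entangled states \cite{BFRW} or a reversible interaction between qubits \cite{Torre}, or they rule out particular composition rules, such as the two extreme ones \cite{Patra} or those strictly containing the quantum one \cite{FS}.

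We use instead a condition on probabilities alone. The \emph{exclusivity principle} \cite{Specker,CSW,Cabello13}, known in Bell scenarios as local orthogonality \cite{LO}, states that
\begin{equation}\label{eq:E}
    \sum_j \mathrm{Prob}(e_j)\leq 1 \qquad \text{for pairwise exclusive events } e_j\; .
\end{equation}
It does not single out quantum correlations in Bell scenarios \cite{AQ}, although it is powerful when combined with assumptions on which other experiments exist \cite{Yan,ATC,AFLS,Cabello19}. Certain entanglement witnesses, built from unextendible product bases, are known to violate it \cite{Terhal,Augusiak}.

We show that for locally quantum observables, Eq.~(\ref{eq:E}) on independent copies characterises quantum states, up to time orientation, for every $N$. No dilation, dynamics or entangled state is assumed. Sec.~\ref{sec:setting} fixes the setting, and Sec.~\ref{sec:excl} formulates the principle. In Sec.~\ref{sec:dil} we prove that, in the presence of local ancillas, exclusivity is equivalent to the first postulate of \cite{FD} (Thm.~\ref{thm:dil}). In Sec.~\ref{sec:time} we show that independent copies supply both the ancillas and the time orientation, which gives our main result, Thm.~\ref{thm:main}. There we also treat finitely many copies and general operator algebras. Sec.~\ref{sec:end} discusses what remains open.

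\section{Locally quantum behaviours and time orientations}\label{sec:setting}

Laboratory $i\in\{1,\dots,N\}$ holds a system with a finite-dimensional complex Hilbert space $\cH_i$. We write $\mc{L}(\cH_i)$, $\mc{L}(\cH_i)_\mathrm{sa}$ and $\mc{P}(\cH_i)$ for its operators, self-adjoint operators and projections. An \emph{event} is a tuple $q=(q_1,\dots,q_N)$ with $q_i\in\mc{P}(\cH_i)$. In operator expressions, $q$ stands for $q_1\otimes\dots\otimes q_N$. Replacing one or more of the $q_i$ by $\one-q_i$ produces $2^N-1$ events, which we call the \emph{alternatives} to $q$.

A \emph{context} is a tuple $V=(V_1,\dots,V_N)$ of commutative unital $*$-subalgebras $V_i\subseteq\mc{L}(\cH_i)$, that is, one projective measurement in each laboratory. A \emph{behaviour} $\mu$ assigns to every context a probability distribution $\mu_V$ on its joint outcomes, and hence a probability $\mu_V(q)$ to each event $q$ in $V$. It is \emph{non-disturbing} if $\mu_V(q)=\mu(q)$ does not depend on $V$. This includes no-signalling, and it makes $\mu$ additive on orthogonal projections in each argument.

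We need Gleason's theorem in the following form.

\begin{theorem}\label{thm:gleason}
    \cite{Gleason,KRF,Wallach} Suppose that no $\cH_i$ has dimension two. Let $\xi$ be a bounded map from events to a real Hilbert space which is additive on orthogonal projections in each argument. Then $\xi$ extends to a real-multilinear map on $\prod_i\mc{L}(\cH_i)_\mathrm{sa}$. In particular, every non-disturbing behaviour has the form $\mu(q)=\trc[\rho q]$ for a unique self-adjoint operator $\rho$ of unit trace.
\end{theorem}

To reduce this to the usual statement, fix all arguments but one, take the inner product with a fixed vector, and add a multiple of the trace to obtain a non-negative measure. Gleason's theorem shows that $\xi$ respects all linear relations between projections in that argument. Expanding each argument in a basis consisting of projections gives the extension.

The operator $\rho$ is positive on pure tensors (POPT), but need not be positive. One reason is that contexts do not distinguish the product $ab$ on $\mc{L}(\cH_i)$ from the opposite product $ba$. The two differ in the sign of the commutator, hence in the direction of unitary evolution, and a choice between them is called a \emph{time orientation} \cite{AS,FD}. Transposition exchanges the two choices. For $S\subseteq\{1,\dots,N\}$, let $T_S$ denote transposition in the laboratories in $S$.

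\begin{definition}\label{def:quantum}
    A behaviour is a \emph{quantum state with orientation $S$} if $\mu_V(q)=\trc[\rho q]$ for all $V$ and $q$, where $\rho^{T_S}\geq0$.
\end{definition}

This does not depend on the bases used for transposition. Since the full transpose preserves positivity, $S$ and its complement are equivalent. We therefore let $S$ range over the set $\cO$ of subsets of $\{2,\dots,N\}$, and put $M=|\cO|=2^{N-1}$.

An operator is \emph{decomposable} if it equals $\sum_{S\in\cO}P_S^{T_S}$ with all $P_S\geq0$. Summing over all subsets of $\{1,\dots,N\}$ gives the same notion. An operator $Y$ is \emph{PPT} if $Y^{T_S}\geq0$ for all $S\in\cO$, including $S=\emptyset$. The decomposable operators form a closed cone, because the traces of the $P_S$ add up to the total trace. Since $\trc[P^{T_S}Y]=\trc[PY^{T_S}]$, this cone and the PPT cone are dual to each other.

\section{Exclusivity and no-disturbance}\label{sec:excl}

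\subsection{No-disturbance from exclusivity}

Two events $q,q'$ are \emph{exclusive} if $q_iq'_i=0$ for some $i$. A single measurement in laboratory $i$ then tells them apart.

\begin{definition}\label{def:excl}
    A behaviour $\mu$ satisfies \emph{exclusivity} if $\sum_j\mu_{V^j}(q^j)\leq1$ for every finite family of pairwise exclusive events $q^j$ and all contexts $V^j$ containing them.
\end{definition}

The definition does not mention the tensor product between laboratories. It has force because different pairs of events may be told apart in different laboratories. Unlike device-independent local orthogonality \cite{LO}, it uses the known orthogonality relations within each laboratory.

Exclusivity implies no-disturbance, and thus no-signalling. Indeed, let $q$ lie in both $V$ and $V'$. The event $q$ and its alternatives are pairwise exclusive, and their probabilities in $V'$ sum to one. Evaluating $q$ in $V$ instead gives $\mu_V(q)\leq\mu_{V'}(q)$, and equality follows by symmetry.

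We also say that a self-adjoint operator $\rho$, of any trace, satisfies exclusivity if
\begin{equation}\label{eq:Eop}
    \sum_j\trc[\rho q^j]\leq\trc[\rho]
\end{equation}
for all pairwise exclusive events $q^j$. Applied to the alternatives to $q$, this gives $\trc[\rho q]\geq0$.

Eq.~(\ref{eq:Eop}) is preserved by limits and positive multiples. It is also preserved by \emph{local compressions} $\rho\mapsto w^*\rho w$, where $w=\bigotimes_iw_i$ and the $w_i:\cK_i\to\cH_i$ are isometries. To see this, apply Eq.~(\ref{eq:Eop}) to the events $wq^jw^*$ together with the alternatives to $ww^*$. The alternatives contribute $\trc[\rho]-\trc[w^*\rho w]$.

\subsection{Independent copies}

Suppose that $k$ independent sources, with behaviours $\mu^1,\dots,\mu^k$, each send one system to every laboratory. Quantum theory holds locally, so laboratory $i$ can measure any observable on $\cH_i^1\otimes\dots\otimes\cH_i^k$. An \emph{independent composite} is a behaviour $\nu$ on these spaces which factorises when the systems are measured separately:
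\begin{equation}\label{eq:indep}
    \nu_{V^1\otimes\dots\otimes V^k}(q^1\otimes\dots\otimes q^k)=\mu^1_{V^1}(q^1)\cdots\mu^k_{V^k}(q^k)\; .
\end{equation}
The tensor products here are taken within each laboratory. Nothing is assumed about $\nu$ in other contexts. Below, tensor products of $N$-partite operators are likewise regarded as $N$-partite.

\begin{definition}\label{def:stable}
    A set $\cT$ of behaviours, possibly on different spaces, satisfies \emph{exclusivity under composition} if every finite list of its members, with repetitions allowed, has an independent composite which satisfies exclusivity.
\end{definition}

Composition removes the exception in Gleason's theorem. The idea of treating a qubit as part of a larger system for this purpose appears in \cite{FW}.

\begin{lemma}\label{lm:linear}
    If $\cT$ satisfies exclusivity under composition, then every $\mu\in\cT$ has the form $\mu(q)=\trc[\rho_\mu q]$, and all finite tensor products of the $\rho_\mu$ satisfy exclusivity.
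\end{lemma}

\begin{proof}
    Take a composite of $(\mu,\mu)$ satisfying exclusivity. It is non-disturbing and its local dimensions are squares, so by Thm.~\ref{thm:gleason} it is given by an operator. By Eq.~(\ref{eq:indep}), tracing out the second copy yields $\rho_\mu$.

    Now take any list, with tensor product $\sigma$, and repeat it twice. The local dimensions are again squares, so a composite satisfying exclusivity is given by an operator. Products of projections span all operators, so by Eq.~(\ref{eq:indep}) this operator is $\sigma\otimes\sigma$. Restricting to events $q\otimes\one$ shows that $\sigma$ satisfies exclusivity.
\end{proof}

\section{Dilations from exclusivity}\label{sec:dil}

We first consider a single copy, and let each laboratory prepare an additional system of its own.

\begin{definition}\label{def:anc}
    A self-adjoint operator $\rho$ satisfies \emph{exclusivity with ancillas} if $\rho\otimes\omega$ satisfies exclusivity for every $\omega=\omega_1\otimes\dots\otimes\omega_N$, where $\omega_i$ is a pure state of a finite-dimensional system in laboratory $i$.
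\end{definition}

The ancillas are uncorrelated with everything else. Nevertheless, they suffice to turn Eq.~(\ref{eq:E}) into a dilation. Recall that a Jordan $*$-homomorphism is a linear map preserving adjoints and anti-commutators.

\begin{theorem}\label{thm:dil}
    For a self-adjoint operator $\rho$ of unit trace on $\cH_1\otimes\dots\otimes\cH_N$, the following are equivalent.
    \begin{enumerate}[(i)]
        \item $\rho$ satisfies exclusivity with ancillas.
        \item $\rho$ is decomposable.
        \item There are a Hilbert space $\cK$, a unit vector $\psi\in\cK$ and unital Jordan $*$-homomorphisms $\Phi_i$ from $\mc{L}(\cH_i)$ to the bounded operators on $\cK$, with mutually commuting ranges, such that $\trc[\rho q]=\langle\psi|\Phi_1(q_1)\cdots\Phi_N(q_N)|\psi\rangle$ for all events $q$.
    \end{enumerate}
\end{theorem}

Condition (iii) is the $N$-party form of no-disturbance for dilations: all local measurements are dilated to projective ones, independently of context. For $N=2$, condition (ii) says that the positive map associated with $\rho$ has the form $v^*\Phi v$ with $\Phi$ a Jordan $*$-homomorphism, as in Thm.~2 of \cite{FD}.

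The new implication is (i)$\,\Rightarrow\,$(ii). Its first step is the duality for the Lov\'asz theta body \cite{GLS}, used as in \cite{Yan,ATC,AFLS}; we include the short argument. Its last step uses the link between decomposability and sums of squares, which goes back to Choi \cite{Choi}.

\begin{proof}
    (i)$\,\Rightarrow\,$(ii). Attach a qutrit in the state $|0\rangle$ in every laboratory. Call the enlarged spaces $\hat\cH_i$ and the resulting operator $\hat\rho$, and put $\hat\mu(q)=\trc[\hat\rho q]\in[0,1]$. In Steps 1 and 2, events refer to the spaces $\hat\cH_i$.

    \emph{Step 1: vectors for events.} We claim that there are a unit vector $\xi_0$ and vectors $\xi(q)$ in a real Hilbert space such that
    \begin{equation}\label{eq:gram}
        \langle\xi_0,\xi(q)\rangle=\|\xi(q)\|^2=\hat\mu(q)\; ,\qquad
        \langle\xi(q),\xi(q')\rangle=0\quad\text{if $q,q'$ are exclusive}\; .
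    \end{equation}
    Consider first distinct events $q^1,\dots,q^n$, with $p_j=\hat\mu(q^j)$. Let $\mc{G}$ be the affine space of real symmetric matrices $(G_{jl})_{j,l=0}^n$ with $G_{00}=1$, $G_{0j}=G_{jj}=p_j$ for $j\geq1$, and $G_{jl}=0$ whenever $j\neq l$ and $q^j,q^l$ are exclusive. All these matrices have trace $\tau=1+\sum_jp_j$.

    Suppose that none of them is positive semidefinite. Then $\mc{G}$ can be strictly separated from the compact convex set of positive semidefinite matrices of trace $\tau$. Subtracting a multiple of the identity from the separating matrix, we obtain a positive definite $B$ with $\trc[BG]<0$ for all $G\in\mc{G}$. If $j\neq l$ and $q^j,q^l$ are not exclusive, then $G_{jl}$ is unconstrained, so $B_{jl}=0$. Write $B_{jl}=\langle b_j,b_l\rangle$ with non-zero $b_j\in\mathbb{R}^{n+1}$, and put $f_j=b_j/\|b_j\|$. Completing the square in $\|b_j\|$ gives
    \begin{equation*}
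        0>\|b_0\|^2+\sum_{j=1}^np_j\left(2\langle b_0,b_j\rangle+\|b_j\|^2\right)
        \geq\|b_0\|^2\Big(1-\sum_{j=1}^np_j\langle f_0,f_j\rangle^2\Big)\; .
    \end{equation*}
    Give the first laboratory a further ancilla $\mathbb{C}^{n+1}$ in the state $f_0$. The events
    \begin{equation*}
        (q^j_1\otimes\pr{f_j},\,q^j_2,\dots,q^j_N)\; ,\qquad j=1,\dots,n\; ,
    \end{equation*}
    are pairwise exclusive, since $f_j\perp f_l$ whenever $q^j,q^l$ are not. Their total probability is $\sum_jp_j\langle f_0,f_j\rangle^2>1$, contradicting (i).

    Thus Eq.~(\ref{eq:gram}) can be solved for every finite set of events. The entries of the Gram matrices lie in $[-1,1]$, and each finite set imposes a closed condition on them. By Tychonoff's theorem, one positive semidefinite kernel satisfies all conditions at once. It is the Gram kernel of the required vectors.

    \emph{Step 2: multilinearity.} If pairwise exclusive events $q^j$ have total probability one, then Eq.~(\ref{eq:gram}) gives $\|\xi_0-\sum_j\xi(q^j)\|^2=0$. Let $q',q''$ arise from $q$ by splitting one entry into two orthogonal projections. Apply the last identity to $q$ together with its alternatives, and then to $q',q''$ together with the same alternatives. It follows that $\xi(q)=\xi(q')+\xi(q'')$.

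    Since $\dim\hat\cH_i\geq3$, Thm.~\ref{thm:gleason} extends $\xi$ to a real-multilinear map. For $a_i\in\mc{L}(\hat\cH_i)_\mathrm{sa}$, the tuples of spectral projections are pairwise exclusive events. Expanding in them and using Eq.~(\ref{eq:gram}), we find
    \begin{equation}\label{eq:square}
        \|\xi(a_1,\dots,a_N)\|^2=\trc[\hat\rho\,(a_1^2\otimes\dots\otimes a_N^2)]\; .
    \end{equation}

    \emph{Step 3: a sum of squares.} Identify $\cH_i$ with $\cH_i\otimes|0\rangle\subset\hat\cH_i$, and choose a unit vector $e_i\in\hat\cH_i$ orthogonal to it. For $x_i\in\cH_i$, define
    \begin{equation*}
        h_i(x_i)=|x_i\rangle\langle e_i|+|e_i\rangle\langle x_i|\; ,\qquad\text{so that}\qquad
        h_i(x_i)^2=\pr{x_i}+\|x_i\|^2\pr{e_i}\; .
    \end{equation*}
    The map $F(x_1,\dots,x_N)=\xi(h_1(x_1),\dots,h_N(x_N))$ is real-multilinear. As $\hat\rho$ is supported on $\bigotimes_i\cH_i$, all terms containing some $\pr{e_i}$ drop out of Eq.~(\ref{eq:square}). Hence
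    \begin{equation}\label{eq:sos}
        \|F(x_1,\dots,x_N)\|^2=\langle x|\rho|x\rangle\; ,\qquad x=x_1\otimes\dots\otimes x_N\; .
    \end{equation}
    Complexify the target space of $F$. A real-linear map between complex spaces is the sum of a linear and an antilinear map. Applying this in each argument gives $F=\sum_{S\subseteq\{1,\dots,N\}}F_S$, where $F_S$ is antilinear in the arguments in $S$ and linear in the others. Replace each $x_i$ by $z_ix_i$, and average Eq.~(\ref{eq:sos}) over independent uniform phases $z_i$. The right-hand side is unchanged and the cross terms on the left vanish, so
    \begin{equation*}
        \langle x|\rho|x\rangle=\sum_S\|F_S(x_1,\dots,x_N)\|^2\; .
    \end{equation*}
    We have $F_S(x_1,\dots,x_N)=A_Sx^S$ for a linear operator $A_S$, where $x^S$ is $x$ with the factors in $S$ complex conjugated. With $P_S=A_S^*A_S$, the corresponding term equals $\langle x|P_S^{T_S}|x\rangle$. An operator is determined by its expectation values in product vectors, so $\rho=\sum_SP_S^{T_S}$.

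    (ii)$\,\Rightarrow\,$(i). Since $\omega$ is PPT, $\rho\otimes\omega$ is decomposable. Transposition preserves projections and their orthogonality. For pairwise exclusive $q^j$, every partial transpose of $\one-\sum_jq^j$ is therefore a projection. This operator is thus PPT, and Eq.~(\ref{eq:Eop}) follows by duality.

    (ii)$\,\Rightarrow\,$(iii). Let $\Phi_i(a)=a\otimes\pr{0}+a^T\otimes\pr{1}$ act on $\cH_i\otimes\mathbb{C}^2$. Take for $\psi$ a purification of the density operator $\sum_SP_S\otimes\pr{S}$, where $|S\rangle$ is the $N$-qubit basis vector with a $1$ exactly in the positions in $S$.

    (iii)$\,\Rightarrow\,$(ii). By \cite[Thm.~3.3]{Stormer}, the von Neumann algebra generated by the range of $\Phi_i$ has a central projection $c_i$ such that $c_i\Phi_i$ is a homomorphism and $(\one-c_i)\Phi_i$ is an anti-homomorphism. For every $S\subseteq\{1,\dots,N\}$, the map
    \begin{equation*}
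        a_1\otimes\dots\otimes a_N\mapsto\prod_{i\notin S}c_i\Phi_i(a_i)\prod_{i\in S}(\one-c_i)\Phi_i(a_i^T)
    \end{equation*}
    is then a $*$-homomorphism. Its expectation value in $\psi$ equals $\trc[P_S\,\cdot\,]$ for some $P_S\geq0$, and summing over $S$ gives $\rho=\sum_SP_S^{T_S}$.
\end{proof}

The model constructed for (iii) is an ordinary quantum model on a finite-dimensional tensor product. The bipartite theorem of \cite{Barnum,Acin} therefore extends to any number of parties once no-signalling is replaced by Def.~\ref{def:anc}.

\begin{corollary}\label{cor:bell}
    If a POPT state satisfies exclusivity with ancillas, then all its Bell correlations are quantum.
\end{corollary}

The ancillas cannot be dropped from Thm.~\ref{thm:dil}. In $\mathbb{C}^2\otimes\mathbb{C}^4$ every orthonormal set of product vectors extends to a basis of such vectors \cite{UPB}, so every POPT state satisfies exclusivity. Yet some of these states are not decomposable \cite{Woronowicz}.

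The dual form of Thm.~\ref{thm:dil} concerns bound entanglement. Bennett et al.\ construct PPT entangled states as complements of orthonormal sets of product vectors \cite{UPB}. Not all PPT entangled states have this form \cite{HKP}. Up to local compression and limits, however, the construction gives all of them.

\begin{corollary}\label{cor:upb}
    Suppose that $Y^{T_S}$ is positive definite for all $S\in\cO$. Then $Y$ is a positive multiple of a local compression of $\one-\sum_j\pr{u_j}$, for some orthonormal product vectors $u_j$ in larger finite-dimensional spaces.
\end{corollary}

\begin{proof}
    Let $\mc{U}$ be the set of operators $w^*(\one-\sum_jq^j)w$, where $w$ attaches pure local ancillas and the $q^j$ are pairwise exclusive. This set is convex. To mix two elements, attach both sets of ancillas and a qubit $\sqrt p\,|0\rangle+\sqrt{1-p}\,|1\rangle$ in the first laboratory, and mark the two families of events by $\pr0$ and $\pr1$.

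    A non-zero operator in the dual cone of $\mc{U}$ is non-negative on product vectors, and so has positive trace. By Thm.~\ref{thm:dil}, this dual cone is therefore the decomposable cone. Hence the closure of $\mathbb{R}_+\mc{U}$ is the PPT cone. A convex set in finite dimensions contains the interior of its closure, so $Y\in\mathbb{R}_+\mc{U}$. Finally, refine each $q^j$ into rank-one events.
\end{proof}

\section{Independent copies and time orientation}\label{sec:time}

\subsection{Quantum states from exclusivity}

Two gaps separate Thm.~\ref{thm:dil} from our goal. Def.~\ref{def:stable} provides no ancillas, and a decomposable operator is only a mixture of quantum states with different orientations. Independent copies close both gaps.

\begin{lemma}\label{lm:anc}
    Let $\cT$ be a set of self-adjoint operators of unit trace. If all finite tensor products of members of $\cT$ satisfy exclusivity, then they are all decomposable.
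\end{lemma}

\begin{proof}
    For each tuple of local spaces, take all positive multiples of local compressions of these tensor products, and form the closure. The resulting class $\mc{C}$ is closed under tensor products, local compressions, positive multiples and limits. By Sec.~\ref{sec:excl}, its members satisfy exclusivity.

    Call laboratory $i$ \emph{idle} if every member of $\cT$ has the form $\one_i\otimes\rho'$. Suppose that $i$ is not idle. Since rank-one product projections span all operators, there are $\rho\in\cT$ and a unit product vector $y$ of the other laboratories such that $\sigma=\langle y|\rho|y\rangle\in\mc{L}(\cH_i)$ is not a multiple of $\one_i$. The operator $\sigma$ belongs to $\mc{C}$, with one-dimensional spaces in the other laboratories. It is positive, so it has orthonormal eigenvectors $u,u'$ with eigenvalues $\lambda>\lambda'\geq0$.

    Compressing $\lambda^{-m}\sigma^{\otimes m}$ to the span of $u^{\otimes m}$ and $u'^{\otimes m}$ gives $\mathrm{diag}(1,(\lambda'/\lambda)^m)$. Letting $m\to\infty$, we see that $\mc{C}$ contains a pure qubit state in laboratory $i$. Taking tensor powers and compressing, it contains all pure states of any finite dimension there.

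    If no laboratory is idle, every tensor product of members of $\cT$ thus satisfies exclusivity with ancillas, and Thm.~\ref{thm:dil} applies. In general, each member is the identity on the idle laboratories tensored with an operator on the others. Compress the idle laboratories to dimension one, normalise, and apply the same argument to the remaining laboratories, if any. Restoring the identity factors preserves decomposability.
\end{proof}

The next lemma shows that a mixture of orientations cannot survive on many copies. For $N=2$, M\"uller-Hermes proved that a map with decomposable tensor powers is completely positive or completely copositive, together with a bound of order $1/k$ for $k$ copies \cite{MH}. His proof reduces the problem to Werner states. The following argument needs no such reduction and works for every $N$.

\begin{lemma}\label{lm:orient}
    For each $S\in\cO$, let $\rho_S$ be a self-adjoint operator of unit trace such that $\rho_S^{T_S}$ has an eigenvalue $-\delta_S<0$. If $\bigotimes_{S\in\cO}\rho_S^{\otimes m}$ is decomposable, then
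    \begin{equation}\label{eq:sum}
        \sum_{S\in\cO}(1+\delta_S)^{-m}\geq1\; .
    \end{equation}
\end{lemma}

\begin{proof}
    Let $\phi_S$ be a unit eigenvector for $-\delta_S$, and put $R_S=\one-\pr{\phi_S}^{T_S}$. Partial transposition preserves the Hilbert-Schmidt norm, so every partial transpose of $\pr{\phi_S}$ has operator norm at most one. Hence $R_S$ is PPT. Moreover, $R_S^{T_S}$ is a projection, and $\trc[\rho_SR_S]=1+\delta_S$.

    Let $r_S$ act as $R_S^{\otimes m}$ on the $m$ copies of $\rho_S$, and as the identity on all other copies. Define
    \begin{equation*}
        Y=\sum_{S\in\cO}\,\prod_{S'\neq S}r_{S'}-\prod_{S\in\cO}r_S\; .
    \end{equation*}
    Fix $U\in\cO$, and put $t_S=r_S^{T_U}$. The $t_S$ are positive and act on different tensor factors, and $t_U\leq\one$. Keeping only the term $S=U$ of the sum gives
    \begin{equation*}
        Y^{T_U}\geq(\one-t_U)\prod_{S\neq U}t_S\geq0\; .
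    \end{equation*}
    Thus $Y$ is PPT. With $\lambda_S=(1+\delta_S)^m$, duality yields
    \begin{equation*}
        0\leq\trc\Big[Y\bigotimes_S\rho_S^{\otimes m}\Big]=\Big(\sum_S\lambda_S^{-1}-1\Big)\prod_S\lambda_S\; ,
    \end{equation*}
    which is Eq.~(\ref{eq:sum}).
\end{proof}

We can now state and prove our main result.

\begin{theorem}\label{thm:main}
    Let $\cT$ be a set of behaviours of $N$ laboratories, with arbitrary finite local dimensions. Then $\cT$ satisfies exclusivity under composition if and only if there is an $S\in\cO$ such that every member of $\cT$ is a quantum state with orientation $S$.
\end{theorem}

\begin{proof}
    Suppose that $\cT$ satisfies exclusivity under composition. By Lm.~\ref{lm:linear} and Lm.~\ref{lm:anc}, its members are given by operators whose finite tensor products are all decomposable. If no common orientation exists, then for every $S\in\cO$ there is a member $\rho_S$ with $\rho_S^{T_S}\not\geq0$. Eq.~(\ref{eq:sum}) then holds for all $m$, although its left-hand side tends to zero. This is a contradiction.

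    Conversely, if $\rho^{T_S}\geq0$ for all members, then the same holds for their tensor products. These define independent composites, which satisfy exclusivity by Thm.~\ref{thm:dil}.
\end{proof}

For a single self-adjoint operator $\rho$ of unit trace, the theorem says that $\rho^{T_S}\geq0$ for some $S$ if and only if
\begin{equation*}
    \sum_j\langle u_j|\rho^{\otimes k}|u_j\rangle\leq1
\end{equation*}
for all $k$ and all orthonormal families of product vectors $u_j\in\cH_1^{\otimes k}\otimes\dots\otimes\cH_N^{\otimes k}$.

The freedom in $S$ is unavoidable, since Def.~\ref{def:stable} is invariant under transposing all systems in one laboratory. It amounts to a convention, chosen once in each laboratory for all sources. In particular, the maximal classes of behaviours that satisfy exclusivity under composition are exactly the $2^{N-1}$ orientations of quantum theory. If $\cT$ contains one quantum state whose partial transpose is non-positive across every bipartition, then $S=\emptyset$, and all members are density operators.

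For $N=2$ and dimensions at least three, the two postulates of \cite{FD} hold for every quantum state. With the orientation supplied by Thm.~\ref{thm:main}, both are therefore consequences of exclusivity under composition.

\subsection{Finitely many copies}

Unlike the postulates of \cite{FD}, Def.~\ref{def:stable} involves arbitrarily many copies. To see what a fixed number achieves, we measure the failure of $\rho$ to be a quantum state by
\begin{equation*}
    \delta(\rho)=\min_{S\in\cO}\,\max\{0,-\lambda_{\min}(\rho^{T_S})\}\; .
\end{equation*}

\begin{theorem}\label{thm:rate}
    Let $N\geq2$ and $k\geq M=2^{N-1}$. Let $\Delta_k$ be the supremum of $\delta(\rho)$ over all self-adjoint $\rho$ of unit trace, in all finite dimensions, for which $\rho^{\otimes k}$ satisfies exclusivity with ancillas. Then
    \begin{equation*}
        \tfrac18\big(2^{1/k}-1\big)\leq\Delta_k\leq M^{1/\lfloor k/M\rfloor}-1\; .
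    \end{equation*}
    In particular, $\Delta_k=\Theta(1/k)$ for fixed $N$, and no bounded number of copies suffices in Thm.~\ref{thm:main}.
\end{theorem}

\begin{proof}
    For the upper bound, assume $\delta(\rho)>0$ and put $m=\lfloor k/M\rfloor$. By Thm.~\ref{thm:dil}, $\rho^{\otimes k}$ is decomposable, and hence so is its partial trace $\rho^{\otimes Mm}$. Lm.~\ref{lm:orient}, with all $\rho_S=\rho$, gives $M(1+\delta(\rho))^{-m}\geq1$.

    For the lower bound it suffices to take $N=2$, since further laboratories can be given pure states. With the Pauli matrices $X$ and $Z$, let
    \begin{equation*}
        \rho_t=\tfrac14\big(\one+t\,(X\otimes X+Z\otimes Z)\big)\; ,\qquad t\geq0\; .
    \end{equation*}
    This operator equals its partial transpose, and its least eigenvalue is $(1-2t)/4$. Thus $\rho_0$ and $\rho_{1/2}$ are PPT. The operator $\rho_1=2\rho_{1/2}-\rho_0$ is decomposable, being the average of the projection onto $(|00\rangle+|11\rangle)/\sqrt2$ and its partial transpose.

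    Let $Y$ be a PPT operator on $k$ copies. For $J\subseteq\{1,\dots,k\}$, let $y_J\geq0$ be its expectation value in the state with $\rho_0$ on the copies in $J$ and $\rho_{1/2}$ on the others. The tensor product of $\rho_1$ with PPT operators is decomposable, so $2y_J-y_{J\cup\{j\}}\geq0$ for $j\notin J$. It follows that $y_J\leq2^{|J|}y_\emptyset$.

    Now put $\epsilon=(2^{1/k}-1)/2$ and $\rho=\rho_{(1+\epsilon)/2}=(1+\epsilon)\rho_{1/2}-\epsilon\rho_0$. Then $\delta(\rho)=\epsilon/4$, and
    \begin{equation*}
        \frac{\trc[Y\rho^{\otimes k}]}{(1+\epsilon)^k}
        =\sum_J\Big(\frac{-\epsilon}{1+\epsilon}\Big)^{|J|}y_J
        \geq y_\emptyset\Big(1-\sum_{J\neq\emptyset}(2\epsilon)^{|J|}\Big)
        =y_\emptyset\big(2-(1+2\epsilon)^k\big)=0\; .
    \end{equation*}
    By duality $\rho^{\otimes k}$ is decomposable, so it satisfies exclusivity with ancillas.
\end{proof}

\subsection{General operator algebras}

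Finally, we remove the restriction to finite dimensions. Let $\mc{A}_1,\dots,\mc{A}_N$ be unital $C^*$-algebras. Let $\sigma$ be a unital linear functional on their algebraic tensor product $\mc{A}_1\odot\dots\odot\mc{A}_N$ which is non-negative on products of positive elements. For von Neumann algebras without a summand of type $\mathrm{I}_2$, every non-disturbing behaviour defines such a functional. This follows by applying, in each argument, the theorem that a finitely additive probability measure on the projections of such an algebra extends uniquely to a state \cite{BW}.

We write $\mc{A}^S$ for the algebraic tensor product with the opposite multiplication in the factors in $S$.

\begin{corollary}\label{cor:alg}
    The following are equivalent.
    \begin{enumerate}[(i)]
        \item For all $k$ and $D$, and every product $\omega$ of pure states on $M_D(\mathbb{C})$, the functional $\sigma^{\otimes k}\otimes\omega$ satisfies exclusivity on the projections of the local algebras $\mc{A}_i^{\odot k}\odot M_D(\mathbb{C})$.
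        \item For some $S\in\cO$, the functional $\sigma$ is positive on $\mc{A}^S$, and so extends to a state on the corresponding maximal $C^*$-tensor product.
    \end{enumerate}
\end{corollary}

\begin{proof}
    Under (ii), $\sigma^{\otimes k}\otimes\omega$ is positive when the multiplication is reversed in the laboratories in $S$. For pairwise exclusive events, $\one-\sum_jq^j$ is a projection for this multiplication, which gives (i).

    Now assume (i), and suppose that for every $S\in\cO$ there is $c_S\in\mc{A}^S$ with $\sigma(c_S^*c_S)<0$, the product being taken in $\mc{A}^S$. Write
    \begin{equation*}
        c_S=\sum_{s\in I_S}\ \bigotimes_{i\notin S}a_{i,s}\otimes\bigotimes_{i\in S}a_{i,s}^*\; ,
    \end{equation*}
    where the index sets $I_S$ partition $\{1,\dots,r\}$. After rescaling, $\sum_sa_{i,s}^*a_{i,s}\leq\one$ for every $i$. Let $a_{i,r+1}$ be the square root of the difference, and put
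    \begin{equation*}
        v_i=\sum_{s=1}^{r+1}a_{i,s}\otimes|s\rangle\langle0|\in\mc{A}_i\odot M_{r+2}(\mathbb{C})\; ,\qquad
        u_i=v_i+v_i^*+\one-v_i^*v_i-v_iv_i^*\; .
    \end{equation*}
    Then $v_i^*v_i=\one\otimes\pr0$ and $v_i^2=0$, so $u_i$ is a self-adjoint unitary with $u_i(\one\otimes\pr0)=v_i$. The unital $*$-homomorphism $\pi_i(b)=u_i(\one\otimes b)u_i$ satisfies $\langle0|\pi_i(|s\rangle\langle t|)|0\rangle=a_{i,s}^*a_{i,t}$ for $s,t\geq1$.

    Define $\rho$ on $(\mathbb{C}^{r+2})^{\otimes N}$ by $\trc[\rho\,\cdot\,]=(\sigma\otimes\omega)\circ\bigotimes_i\pi_i$, with all ancillas in the state $|0\rangle$. The maps $\pi_i^{\otimes k}$ preserve projections and orthogonality, so by (i) all tensor powers of $\rho$ satisfy exclusivity. By Thm.~\ref{thm:main}, $\rho^{T_S}\geq0$ for some $S$. But for $z=\sum_{s\in I_S}|s\rangle^{\otimes N}$ we have
    \begin{equation*}
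        \langle z|\rho^{T_S}|z\rangle
        =\sum_{s,t\in I_S}\sigma\Big(\bigotimes_{i\notin S}a_{i,s}^*a_{i,t}\otimes\bigotimes_{i\in S}a_{i,t}^*a_{i,s}\Big)
        =\sigma(c_S^*c_S)<0\; ,
    \end{equation*}
    a contradiction.
\end{proof}

In contrast to \cite{FD2}, normality is neither assumed nor concluded here.

\section{Conclusion and Outlook}\label{sec:end}

If quantum theory holds within each laboratory, then the exclusivity principle for independent sources determines the joint states. It implies no-signalling and no-disturbance. With local ancillas it produces the dilations postulated in \cite{FD}, and with them quantum correlations for any number of parties (Thm.~\ref{thm:dil}). On independent copies it needs no ancillas, and it produces a time orientation common to all sources, in which all joint probabilities come from density operators (Thm.~\ref{thm:main}).

Two questions remain. First, our proof of Thm.~\ref{thm:dil} uses compactness, and gives no bound on the size of the ancilla or on the number of events needed to expose a given operator. Second, one may ask whether exclusivity in Def.~\ref{def:stable} can be weakened to no-disturbance. For $N=2$ this is the question whether every tensor-stable positive map is completely positive or completely copositive \cite{MRW}. It is still open \cite{DBH}, and we do not settle it. Thm.~\ref{thm:main} shows that, for any counterexample, some tensor power of the normalised Choi matrix would assign total probability greater than one to an orthonormal set of product vectors.

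\end{document}
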